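\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmh}{\mathrm{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
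\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large\bf Reversible switching beyond Dirac repulsion:\\[3pt] gap sizes, uniqueness, and relaxation}\\[0.15in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine the bifurcation diagram at the reversible phase transition studied by Scheel and Stevens in continuum limits of attracting and repelling particles. If the Fourier coefficients of the potential decay like $|\ell|^{-2\beta}$, $0\leq\beta\leq1$, the vacuum at distance $\mu$ from threshold has width of order $\mu^{1/(3+2\beta)}$. We compute the constant, for any number of species, and prove that no other equilibria bifurcate from the vertical branch. At the first instability of a gradient system, the list of equilibria is complete in the whole phase space. All dissipative weak solutions then return to the uniform state below threshold, and those with less energy than the uniform state approach the translates of the vacuum state above threshold.
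\end{abstract}

\section{Motivation and setup}

A uniform distribution of particles gives way to clusters when long-range attraction overtakes short-range repulsion. Scheel and Stevens \cite{SS} studied this transition on the circle, where it proceeds along a vertical branch of equilibria. A vacuum opens at the end of the branch, and for Dirac repulsion they found that its width grows like the cube root of the parameter. They interpret the diagram as a switch without hysteresis.

Two questions remain. The first, raised in \cite[Remark 1.4]{SS}, asks for the width of the vacuum when the repulsion is more regular. The second concerns reversibility itself: further equilibria, for instance with several gaps, could trap the system and give it a memory. We answer the first question for the whole class of potentials in \cite{SS}, and the second at the first instability of any gradient system in this class.

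\paragraph{Setup: densities, potentials, and equilibria.}
The densities $u=(u_1,\ldots,u_P)$ of $P\geq1$ species on $\T=\R/2\pi\Z$ evolve according to
\begin{equation}\label{e:pde}
\partial_tu_p=\partial_x(u_pw_p),\qquad w=V_\mu'*u,
\end{equation}
where $V_\mu$ is an even, real, $P\times P$-matrix potential. We write $\hat u(\ell)=\frac1{2\pi}\int u\,\rme^{-\rmi\ell x}\rmd x$ and denote by $M_\mu(\ell)=M_\mu(-\ell)\in\R^{P\times P}$ the Fourier multiplier of $u\mapsto V_\mu*u$. Each species has average one, so that the uniform state is $1_P=(1,\ldots,1)$. The next two hypotheses are those of \cite{SS}, with the dependence on $\mu$ made explicit and without normalizing the speed of crossing.

\begin{hypothesis}[Order of the repulsion]\label{h:reg}
For some $\beta\in[0,1]$, uniformly for $\mu$ near $0$,
\[
|\ell|^{2\beta}M_\mu(\ell)=V_\infty(\mu)+\rmO(\ell^{-2})\qquad\text{as }|\ell|\to\infty,
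\]
where $V_\infty+V_\infty^T$ is positive definite. The matrices $V_\infty(\mu)$ and $M_\mu(\ell)$ are $C^2$ in $\mu$.
\end{hypothesis}

Dirac repulsion has $\beta=0$, logarithmic repulsion has $\beta=\frac12$, and $\rme^{-|x|}$ has $\beta=1$. We set $K=V_\infty(\mu)^{-1}$ and $\kappa=K_{11}>0$, and write $\kappa_0$ for the value of $\kappa$ at $\mu=0$. We split $M_\mu(1)$ into blocks $M_{11},M_{1\rmh},M_{\rmh1},M_{\rmh\rmh}$, where the index $\rmh$ collects the species $2,\ldots,P$.

\begin{hypothesis}[Simple kernel and crossing]\label{h:ker}
At $\mu=0$, the block $M_{\rmh\rmh}$ and the matrices $M_0(\ell)$, $|\ell|\geq2$, are invertible. The kernel of $M_0(1)$ is spanned by a vector $e_0$ with $e_{0,1}=1$ and $|e_{0,p}|<1$ for $p\geq2$. The Schur complement $\lambda(\mu)=M_{11}-M_{1\rmh}M_{\rmh\rmh}^{-1}M_{\rmh1}$ satisfies $\sigma:=-\lambda'(0)>0$.
\end{hypothesis}

For $P=1$ we have $\lambda(\mu)=M_\mu(1)$. The sign of $\sigma$ only fixes the orientation of the parameter.

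An \emph{equilibrium} is a function $u\in H^{1-\beta}(\T,\R^P)$ with nonnegative components and average $1_P$, such that $u_pw_p=0$ almost everywhere for each $p$. Here $w=V'_\mu*u$ lies in $H^\beta$. We assume no symmetry and no structure of the vacuum, and $V_\mu*u$ may take different values on different components of the support. The space $H^{1-\beta}$ is the one controlled by entropy dissipation, and it contains the continuous solutions considered in \cite{SS}; see Remark \ref{r:cont}. The vertical branch at $\mu=0$ is
\[
\cB=\{1_P+\rho\,e_0\cos(\cdot-\theta):\ 0\leq\rho\leq1,\ \theta\in\T\}.
\]

\paragraph{The size of the gap.}
Our first result needs neither a gradient structure nor stability of the uniform state.

\begin{theorem}[Gap law and local bifurcation diagram]\label{t:1}
Under Hypotheses \ref{h:reg} and \ref{h:ker}, there are $\mu_0,d_0>0$ with the following properties.
\begin{itemize}
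\item[(i)] For $0<\mu<\mu_0$ there is an even equilibrium $u^\mu$ whose first component is positive for $|x|<L(\mu)$ and zero for $L(\mu)<|x|\leq\pi$. The half-width $r=\pi-L$ of the gap is
\begin{equation}\label{e:law}
r=(C_\beta\kappa_0\sigma\mu)^{\frac1{3+2\beta}}\Big(1+\rmO\big(\mu^{\frac2{3+2\beta}}\big)\Big),\qquad
C_\beta=4^{1+\beta}\,\Gamma(\beta+\tfrac32)\,\Gamma(\beta+\tfrac52).
\end{equation}
We have $\|u^\mu-1_P-e_0\cos\|_\infty=\rmO(r^2)$, so the other components are positive. Both $L$ and $u^\mu\in H^{1-\beta}$ depend continuously on $\mu$. If $\beta<1$, so does $u^\mu\in C^0$.
\item[(ii)] At the edge of the support,
\begin{equation}\label{e:edge}
\lim_{t\downarrow0}\frac{u_1^\mu(L-t)}{t^{1-\beta}}=\frac{2^\beta\,\Gamma(1+\beta)}{\Gamma(2-\beta)\Gamma(2+2\beta)}\,r^{1+\beta}\big(1+\rmO(r)\big).
\end{equation}
\item[(iii)] For $|\mu|<\mu_0$, the equilibria within $L^1$-distance $d_0$ of $\cB$ are exactly
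\begin{equation}\label{e:list}
1_P\ \ (\mu<0),\qquad\text{the elements of }\cB\ \ (\mu=0),\qquad 1_P\text{ and the translates of }u^\mu\ \ (\mu>0).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}[Relation to the cube-root law]
For $\beta=0$, $\kappa_0=1$, $\sigma=\pi$, formula \eqref{e:law} is the expansion $r\sim(3\pi^2\mu/2)^{1/3}$ of \cite[Theorem 1.3]{SS}, with error $\rmO(\mu)$ in place of $\rmO(\mu^{2/3})$. For $\beta>0$, Theorem \ref{t:1} corrects \cite{SS} in two places. The exponent $1/3$, reported in \cite[\S4.2]{SS} to persist, holds only for $\beta=0$. Also, for $\beta=1$ the density jumps by about $r^2/3$ at the edge, so that by (iii) there is no small-vacuum branch of continuous solutions in that case.
\end{remark}

The exponent has a simple explanation. Inside the gap, $(V_\mu*u)_1$ exceeds its value on the support by a function $f$, and $\kappa(-\Delta)^\beta f$ has to cancel a parabola of height $r^2$. Hence $\int f$ is of order $r^{3+2\beta}$. On the other hand, the first Fourier coefficient of $f$ is proportional to $\lambda(\mu)$.

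\paragraph{Reversibility in the large.}
We now specialize to the situation in which the uniform state first loses stability.

\begin{hypothesis}[First instability of a gradient system]\label{h:pos}
The matrices $M_\mu(\ell)$ are symmetric, and $M_0(\ell)$ is positive semidefinite for all $\ell\neq0$.
\end{hypothesis}

Let $\cM$ be the set of $P$-tuples of nonnegative measures with average $1_P$. It is compact in the weak topology. The energy, the entropy, and their rates of dissipation are
\begin{align*}
\cE(u)&=\pi\sum_{\ell\neq0}\hat u(\ell)^*M_\mu(\ell)\hat u(\ell),&\cD(u)&=\sum_p\int u_pw_p^2,\\
\cH(u)&=\sum_p\int u_p\log u_p,&\cQ(u)&=2\pi\sum_{\ell\neq0}\ell^2\,\hat u(\ell)^*M_\mu(\ell)\hat u(\ell).
\end{align*}
Note that $\cE(1_P)=0$. A \emph{dissipative solution} with initial value $u^0\in\cM\cap L^2$ is a continuous curve $u:[0,\infty)\to\cM$ with $u(0)=u^0$ that belongs to $L^2_{\rm loc}([0,\infty),H^{1-\beta})$, solves \eqref{e:pde} in distributions, and satisfies
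\begin{equation}\label{e:diss}
\cE(u(t))+\int_s^t\cD(u)\leq\cE(u(s)),\qquad\int_0^t\cQ(u)\leq\cH(u^0),
\end{equation}
for $s=0$ and almost every $s>0$, and for all $t\geq s$.

\begin{theorem}[Global diagram and switching]\label{t:2}
Assume Hypotheses \ref{h:reg}, \ref{h:ker}, and \ref{h:pos}, and let $|\mu|$ be sufficiently small.
\begin{itemize}
\item[(i)] The list \eqref{e:list} contains all equilibria.
\item[(ii)] For $\mu>0$, the minimizers of $\cE$ on $\cM$ are exactly the translates of $u^\mu$.
\item[(iii)] Each $u^0\in\cM\cap L^2$ is the initial value of a dissipative solution. Every dissipative solution behaves as follows in $H^{-\beta}$ as $t\to\infty$.
\begin{itemize}
\item If $\mu<0$, it converges to $1_P$, and $\|u(t)-1_P\|_{H^{-\beta}}^2\leq C\cH(u^0)/(|\mu|t)$.
\item If $\mu=0$, its distance to $\cB$ tends to zero.
\item If $\mu>0$, either it converges to $1_P$, or its distance to the set of translates of $u^\mu$ tends to zero. The second alternative holds whenever $\cE(u^0)<0$.
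\end{itemize}
\end{itemize}
\end{theorem}

The bound on $|\mu|$ does not depend on $u^0$. For $\mu>0$, the condition $\cE(u^0)<0$ holds on an $L^2$-open set that has $1_P$ in its closure. The first alternative cannot be omitted, since the equation has $\pi$-periodic solutions.

\paragraph{Comparison with prior work.}
For one species and Dirac repulsion, the linear branch and the stability of the uniform state were studied in \cite{CKY}, and phase transitions of minimizers in \cite{CG}. For a chemotactic attraction kernel, the equilibria solve an ordinary differential equation and are described in \cite{BCR,CCWWZ}. Uniqueness results on the whole space, for purely attractive kernels, can be found in \cite{BDF,DYY}. The sequel \cite{Cl} to \cite{SS} treats planar lattices, with Dirac repulsion and trigonometric attraction.

For $\beta>0$, special cases of our formulas are known. Pure logarithmic repulsion with a cosine attraction is an exactly solvable unitary matrix model \cite{GW,AMMPV}, whose solution agrees with \eqref{e:law} at $\beta=\frac12$. Jumps at the edge of a swarm are familiar for exponential kernels \cite{BT}. The link between energy minimizers and obstacle problems is developed in \cite{CDM}. The leading-order profile $f\propto(r^2-x^2)_+^{1+\beta}$ solves the fractional obstacle problem with quadratic forcing; see \cite{Dy} for the underlying identity and \cite{Ki} for the obstacle problem in all dimensions. General equilibria are not known beforehand to solve an obstacle problem, and our uniqueness proof uses a different maximum principle. The joint use of energy and entropy is standard for equations such as \eqref{e:pde}; see \cite{CV,JPZ}.

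\section{The linear branch, a reduced equation, and examples}\label{s:red}

Constants $c,C>0$ are independent of small $\mu$ and $r$, and $\|\cdot\|_q$ is the $L^q$-norm. From now on we shift $x$ by $\pi$, so that gaps open at $x=0$.

The idea is to take $w$ as the unknown, because it is supported in the vacuum. Let $\Lambda^{2\beta}$ be the multiplier $|\ell|^{2\beta}$ on $\T$, with $\Lambda^0=\mathrm{id}$, and let $|\psi|_\beta^2=\langle\Lambda^{2\beta}\psi,\psi\rangle$. Let $\cI$ and $\cR$ be the multipliers that vanish at $\ell=0$ and are otherwise given by
\[
\cI(\ell)=\frac{|\ell|^{2\beta}}{\rmi\ell},\qquad
\cR(\ell)=-\frac{K}{\rmi\ell}\ \ (|\ell|=1),\qquad
\cR(\ell)=\frac{M_\mu(\ell)^{-1}-|\ell|^{2\beta}K}{\rmi\ell}\ \ (|\ell|\geq2).
\]
The hypotheses give $\cR(\ell)=\rmO(|\ell|^{2\beta-3})$, and therefore
\begin{equation}\label{e:IR}
\|\cI w\|_{H^{1-\beta}}+\|\cR w\|_{H^{3-\beta}}\leq C|w|_\beta .
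\end{equation}
Write $\Pi$ for the projection onto the modes $|\ell|=1$. Comparing Fourier coefficients, any $u\in H^{1-\beta}$ with average $1_P$ is recovered from $w=V'_\mu*u$ and $\Pi u$ as
\begin{equation}\label{e:b}
u=b+K\cI w,\qquad b=1_P+\Pi u+\cR w\in H^2\subset C^1.
\end{equation}

Let $\be=(1,0,\ldots,0)$ and $e_\mu=(1,-M_{\rmh\rmh}^{-1}M_{\rmh1})$, so that $M_\mu(1)e_\mu=\lambda(\mu)\be$. For a scalar function $\psi\in H^\beta$ with mean zero, we then have $w=\psi\be$ if and only if there are $A,B\in\R$ with
\begin{gather}
u=1_P-(A\cos x+B\sin x)e_\mu+(K\cI+\cR)\psi\be,\label{e:u}\\
\lambda(\mu)A=\frac1\pi\int\psi\sin x\rmd x,\qquad\lambda(\mu)B=-\frac1\pi\int\psi\cos x\rmd x.\label{e:mode}
\end{gather}
In that case,
\begin{equation}\label{e:A}
u_1'=A\sin x-B\cos x+\cA\psi,\qquad\cA:=\kappa\Lambda^{2\beta}+\partial_x\cR_{11}.
\end{equation}
The symbol of $\cA$ is real, even, and bounded by $C|\ell|^{2\beta}$. Thus $\cA$ is symmetric and commutes with reflection, even if the matrices $M_\mu(\ell)$ are not symmetric. Taking $\psi=0$, we see that the equilibria with $w=0$ are $1_P$ for $\mu\neq0$ and the elements of $\cB$ for $\mu=0$.

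\paragraph{Examples.}
The repulsion $(1-\eta^2\partial_{xx})^{-\beta}$ with attraction $-(\mu_*+\mu)\cos x$, studied numerically in \cite{SS}, has $\kappa=\eta^{2\beta}$ and $\sigma=\pi$. Hence $r^{3+2\beta}\sim\pi C_\beta\eta^{2\beta}\mu$. Some values of the constant are $C_0=3\pi/2$, $C_{1/2}=16$, and $C_1=45\pi/2$.

The case $\beta=1$ can be checked by hand. Take $P=1$, $M_\mu(1)=-\mu$, and $M_\mu(\ell)=\ell^{-2}$ for $|\ell|\geq2$, so that $-w'=u-1-(1+\mu)\Pi u$. The function $u=(1-\frac{r}{\sin r}\cos x)1_{\{|x|>r\}}$ is an equilibrium when
\[
\frac{\mu}{1+\mu}=\frac1\pi\Big(r+\sin r\cos r-\frac{2\sin^2r}{r}\Big)=\frac{2r^5}{45\pi}+\rmO(r^7).
\]
Its jump is $1-r\cot r\sim r^2/3$, in agreement with \eqref{e:edge}.

\begin{remark}[Continuous solutions]\label{r:cont}
Suppose that $u$ is continuous, that $u_1\geq0$ and $u_p>0$ for $p\geq2$, and that the distribution $w_p$ vanishes on $\{u_p>0\}$ for each $p$. Then $u\in H^{1-\beta}$. Indeed, for $\beta<1$ Hypothesis \ref{h:reg} gives $\Lambda^{2-2\beta}u_1=-\kappa w_1'+g$ with $g\in L^2$. Mollify this identity and test with $(\tilde u_1-\eps)_+$, where $\tilde u_1$ is the mollified density. For fine enough mollification the term $w_1'$ drops out, and we obtain $|(\tilde u_1-\eps)_+|_{1-\beta}^2\leq\|g\|_2\|u_1\|_2$. Hence $u_1\in H^{1-\beta}$, then $w\in H^\beta$, and finally $u\in H^{1-\beta}$.
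\end{remark}

\section{Vacuum bubbles --- the Dirichlet problem in the gap}\label{s:dir}

In a vacuum, \eqref{e:A} is a Dirichlet problem for $\psi$. We collect estimates for its principal part, first on arbitrary sets and then on an interval.

\subsection{Measurable sets}

For measurable $Z\subset\T$, let $H_Z$ be the space of $\psi\in H^\beta$ that vanish almost everywhere outside $Z$. If $Z$ is an interval, dilation and mollification show that smooth functions supported in its interior are dense in $H_Z$. For $|Z|\leq1$ and $\psi\in H_Z$,
\begin{equation}\label{e:FK}
|Z|^{-\frac12}\|\psi\|_1\leq\|\psi\|_2\leq C|Z|^\beta|\psi|_\beta,\qquad\text{and}\quad\|\psi\|_\infty\leq C|Z|^{\beta-\frac12}|\psi|_\beta\ \text{ if }\beta>\tfrac12.
\end{equation}
To see this, split the Fourier series at $|\ell|=1/|Z|$. Since $|\hat\psi(\ell)|\leq|Z|^{1/2}\|\psi\|_2/2\pi$, the low modes carry at most the fraction $3/(2\pi)$ of $\|\psi\|_2^2$, and the high modes carry at most $|Z|^{2\beta}|\psi|_\beta^2$. The same splitting of $\sum|\hat\psi(\ell)|$ gives the last bound.

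We write $(-\Delta)^\beta$ for the fractional Laplacian on $\R$. For $0<\beta<1$, it and $\Lambda^{2\beta}$ are singular integral operators with the respective kernels
\begin{equation}\label{e:kernel}
c_\beta|x|^{-1-2\beta}\quad\text{and}\quad c_\beta\sum_{j\in\Z}|x+2\pi j|^{-1-2\beta},\qquad c_\beta=\frac{\Gamma(1+2\beta)\sin\pi\beta}{\pi}.
\end{equation}
The next lemma is a form of Kato's inequality; compare \cite{CC}.

\begin{lemma}\label{l:kato}
Let $g\in L^\infty$ and $\psi\in H_Z$ satisfy $\langle\Lambda^{2\beta}\psi,\chi\rangle=\int g\chi$ for all $\chi\in H_Z$. Then $\Lambda^{2\beta}\psi$ is a measure and $\cI\psi$ has bounded variation. The total variation of $\Lambda^{2\beta}\psi$ and the norm $\|\cI\psi\|_\infty$ are at most $2\int_Z|g|$.
\end{lemma}

\begin{proof}
For $\beta=0$ we have $\psi=g1_Z$, and the claims follow. Let $\beta>0$. Take $\Theta$ smooth and convex, with $\Theta=0$ on $(-\infty,0]$, $\Theta'\leq1$, and $\Theta''$ bounded. For smooth $\zeta\geq0$ we have $\zeta\Theta'(\psi)\in H_Z$, and
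\[
\langle\Lambda^{2\beta}\Theta(\psi),\zeta\rangle\leq\langle\Lambda^{2\beta}\psi,\zeta\Theta'(\psi)\rangle\leq\int_{\{\psi>0\}}|g|\zeta.
\]
For $\beta=1$, the first inequality follows from the chain rule. For $\beta<1$, it follows by integrating
\[
(\Theta(a_1)-\Theta(a_2))(\zeta_1-\zeta_2)\leq(a_1-a_2)(\zeta_1\Theta'(a_1)-\zeta_2\Theta'(a_2))
\]
against the positive kernel. Letting $\Theta(a)\to a_+$ gives $\Lambda^{2\beta}\psi_+\leq|g|1_{\{\psi>0\}}$. The left-hand side has mean zero, so it is a measure of total variation at most $2\int_{\{\psi>0\}}|g|$. The same argument applies to $-\psi$. Finally, $\cI\psi$ is the primitive of $\Lambda^{2\beta}\psi$ with mean zero.
\end{proof}

\subsection{An averaging formula on an interval}

The next lemma provides both the shape of the solution and the maximum principle that excludes multiple gaps. For $\beta=1$, the formula behind it is the Hermite--Genocchi formula for divided differences. We set $\Omega=(-2,2)$.

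\begin{lemma}\label{l:avg}
For $0<r\leq1$ there are probability measures $\nu_x$ on $[-r,r]$, indexed by $|x|<r$, with the following properties.
\begin{itemize}
\item[(a)] Let $g\in H^{2-\beta}(\Omega)$. The unique $\psi\in H^\beta(\R)$ with support in $[-r,r]$ and $(-\Delta)^\beta\psi=g$ in $(-r,r)$ has the form
\[
\psi(x)=\frac{(r^2-x^2)^\beta}{\Gamma(2+2\beta)}W(x),\qquad W'(x)=\int g'\rmd\nu_x,\qquad|x|<r.
\]
\item[(b)] For all $f\in H^{1-\beta}(\Omega)$, we have $|\int f\rmd\nu_x|\leq Cr^{-1/2}\|f\|_{H^{1-\beta}(\Omega)}$.
\item[(c)] If $f\in C^2([-r,r])$ attains its maximum at $x\in(-r,r)$, then $\int f''\rmd\nu_x\leq0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\beta=0$, let $W=g$ and let $\nu_x$ be the Dirac mass at $x$. For $\beta>0$, the Dirichlet problem on $(0,t)$ has the Green function
\[
G_t(x,y)=\frac{|x-y|^{2\beta-1}}{4^\beta\Gamma(\beta)^2}\int_0^R\frac{z^{\beta-1}}{\sqrt{1+z}}\rmd z,\qquad R=\frac{4xy(t-x)(t-y)}{t^2(x-y)^2}.
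\]
This is classical for $\beta<1$ \cite{BGR,Bu} and elementary for $\beta=1$. Using $\sqrt{1+R}=\frac{t(x+y)-2xy}{t|x-y|}$, we find
\[
\partial_tG_t(x,y)=\Gamma(\beta)^{-2}(xy)^\beta\,t^{-2\beta}\big((t-x)(t-y)\big)^{\beta-1}.
\]
We integrate from $t=\max(x,y)$, where $G_t=0$, to $t=2r$, and then against a smooth $g(y)$. Substituting $y=st$ and $t=x+\tau(2r-x)$, and shifting the interval to $(-r,r)$, we obtain
\[
W(x)=\frac{\Gamma(2+2\beta)}{\Gamma(\beta)^2}\int_0^1\!\!\int_0^1s^\beta(1-s)^{\beta-1}\tau^{\beta-1}g(-r+sa)\rmd s\rmd\tau,\qquad a=x+r+\tau(r-x).
\]
Differentiation in $x$ replaces $g$ by $s(1-\tau)g'$. This defines a positive measure $\nu_x$, and two beta integrals show that it has mass one. Its density $n(y)$ is an average over $\tau$ of the probability densities
\begin{equation}\label{e:beta}
\frac1a\,\varphi\Big(\frac{y+r}a\Big),\qquad\varphi(s)=\mathrm{const}\cdot s^{\beta+1}(1-s)^{\beta-1}1_{(0,1)}(s),\qquad a\geq x+r.
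\end{equation}
The Dirichlet problem is invariant under reflection, so $\nu_{-x}$ is the mirror image of $\nu_x$.

For $\beta<\frac12$, (b) follows from $H^{1-\beta}\subset C^0$. For $\beta\geq\frac12$ we may assume $x\geq0$. Then $a\geq r$ and $\|n\|_q\leq r^{1/q-1}\|\varphi\|_q$. We take $q=2$ if $\beta>\frac12$, and $q=\frac43$ together with $H^{1/2}\subset L^4$ if $\beta=\frac12$. This proves (b), and (a) then extends from smooth to general $g$ by approximation.

Since $\beta\leq1$, both $s^{\beta+1}$ and $(1-s)^{\beta-1}$ are nonnegative, nondecreasing, and convex on $(0,1)$. Hence $\varphi$ is convex there. By \eqref{e:beta}, $n''\geq0$ on $(-r,x)$ and $n(-r)=n'(-r)=0$. In the situation of (c) we have $f'(x)=0$, so Fubini's theorem gives
\[
\int_{-r}^xf''n=\int_{-r}^xn''(z)\int_z^x(y-z)f''(y)\rmd y\rmd z=\int_{-r}^xn''(z)\big(f(z)-f(x)\big)\rmd z\leq0.
\]
By reflection, the integral over $(x,r)$ is also nonpositive.
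\end{proof}

\section{Vacuum bubbles --- existence and size}\label{s:ex}

We prove Theorem \ref{t:1}(i) and (ii). We first prescribe the gap and then find the parameter value to which it belongs.

\subsection{The bifurcation equation}

For $0<r\leq\frac12$, let $X_r$ be the space of $\psi\in H_{[-r,r]}$ with mean zero. We also regard such $\psi$ as functions on $\R$ supported in $[-r,r]$, and write $[\psi]^2=\langle(-\Delta)^\beta\psi,\psi\rangle$. By \eqref{e:kernel}, $\Lambda^{2\beta}\psi=(-\Delta)^\beta\psi-k*\psi$ on $\Omega$, where $k$ is smooth on $[-3,3]$ and vanishes for $\beta\in\{0,1\}$. With \eqref{e:IR} and \eqref{e:FK}, this gives
\begin{equation}\label{e:S}
\cA\psi=\kappa(-\Delta)^\beta\psi+\cS\psi\ \text{ on }\Omega,\qquad\|\cS\psi\|_{H^{2-\beta}(\Omega)}\leq C|\psi|_\beta.
\end{equation}
Let $f$ be the primitive of $\psi$ supported in $[-r,r]$. From $\|f\|_2\leq2r\|\psi\|_2$, interpolation, and \eqref{e:FK}, we get $\|f\|_{H^\beta}\leq Cr^{1-\beta}\|\psi\|_2\leq Cr|\psi|_\beta$. Both $\langle\partial_x\cR_{11}\psi,\psi\rangle$ and $\langle k*\psi,\psi\rangle$ are bounded in modulus by $C\|f\|_{H^\beta}^2$. Hence
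\begin{equation}\label{e:forms}
\langle\cA\psi,\psi\rangle=\kappa|\psi|_\beta^2\big(1+\rmO(r^2)\big)=\kappa[\psi]^2\big(1+\rmO(r^2)\big),\qquad\psi\in X_r.
\end{equation}

For $r\leq r_0$, with $r_0$ small, $\cA$ therefore defines an equivalent inner product on $X_r$. Let $\psi_r\in X_r$ be the unique solution of $\langle\cA\psi_r,\chi\rangle=-\int\chi\sin x\rmd x$ for all $\chi\in X_r$. It is odd, by uniqueness. The distribution $\cA\psi_r+\sin x$ is constant and odd on $(-r,r)$, so
\begin{equation}\label{e:psir}
\cA\psi_r=-\sin x\quad\text{in }(-r,r).
\end{equation}
Define
\[
\Phi(r,\mu)=-\frac1\pi\int\psi_r\sin x\rmd x=\frac1\pi\langle\cA\psi_r,\psi_r\rangle=\frac1\pi\max_{0\neq\chi\in X_r}\frac{(\int\chi\sin x\rmd x)^2}{\langle\cA\chi,\chi\rangle}.
\]
Lemma \ref{l:avg}(a) with $g(x)=x$ gives $W(x)=x$. By a beta integral and the duplication formula,
\[
\max_{0\neq\chi\in X_r}\frac{(\int x\chi\rmd x)^2}{[\chi]^2}=\int_{-r}^r\frac{x^2(r^2-x^2)^\beta}{\Gamma(2+2\beta)}\rmd x=\frac{\pi r^{3+2\beta}}{C_\beta}.
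\]
Moreover, $|\int(\sin x-x)\chi\rmd x|\leq Cr^{7/2+\beta}[\chi]$ by \eqref{e:FK}. Together with \eqref{e:forms}, this yields
\begin{equation}\label{e:Phi}
\Phi(r,\mu)=\frac{r^{3+2\beta}}{\kappa C_\beta}\big(1+\rmO(r^2)\big),\qquad|\psi_r|_\beta\leq Cr^{3/2+\beta}.
\end{equation}
Next we apply Lemma \ref{l:avg}(a),(b) with $g=\sin x+\cS\psi_r$. Using \eqref{e:S}, \eqref{e:psir}, and \eqref{e:Phi}, we find for $|x|<r$ that
\begin{equation}\label{e:shape}
\kappa\psi_r(x)=-\frac{(r^2-x^2)^\beta}{\Gamma(2+2\beta)}W(x),\qquad W\text{ odd},\qquad W'=1+\rmO(r).
\end{equation}
In particular, after decreasing $r_0$, we have $\psi_r<0$ on $(0,r)$.

For $r<r'$, the function $\psi_r$ is the orthogonal projection of $\psi_{r'}$ onto $X_r$. The two functions have different supports, so $\Phi$ is strictly increasing in $r$. The space $X_r$ is the intersection of the $X_{r'}$ with $r'>r$ and, by dilation, the closure of the union of those with $r'<r$. The projections are thus strongly continuous in $r$. By Hypothesis \ref{h:reg}, $\cA:H^\beta\to H^{-\beta}$ is norm continuous in $\mu$. Hence $\psi_r\in H^\beta$ and $\Phi$ are continuous in $(r,\mu)$. It follows that
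\begin{equation}\label{e:bif}
\Phi(r,\mu)=-\lambda(\mu)=\sigma\mu+\rmO(\mu^2)
\end{equation}
has exactly one root $r=r(\mu)\in(0,r_0)$ for small $\mu>0$, and none for small $\mu\leq0$. The root is continuous in $\mu$, and \eqref{e:Phi} gives \eqref{e:law}.

\subsection{The density}

Let $r=r(\mu)$. By \eqref{e:psir}, \eqref{e:IR}, and \eqref{e:Phi}, $\Lambda^{2\beta}\psi_r=\rmO(r)$ on $(-r,r)$. Lemma \ref{l:kato} gives $\|\cI\psi_r\|_\infty=\rmO(r^2)$. Also $\|\cR\psi_r\be\|_\infty=\rmO(r^2)$, since this norm is at most $C|\psi_r|_\beta$ for $\beta\geq\frac12$ and at most $C\|\psi_r\|_1$ for $\beta<\frac12$.

By \eqref{e:psir}, the function $\cos x-(\kappa\cI+\cR_{11})\psi_r$ is constant on $(-r,r)$. We call this constant $1/A$, so that $A=1+\rmO(r^2)$, and define $u$ by \eqref{e:u} with $B=0$ and $\psi=A\psi_r$. Equation \eqref{e:bif} and oddness give \eqref{e:mode}. Therefore $w=A\psi_r\be$, while $u_1=0$ on $(-r,r)$ by the choice of $A$. Thus $u_pw_p=0$ for all $p$, and $\|u-1_P+e_0\cos\|_\infty=\rmO(r^2)$.

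By construction, $u\in H^{1-\beta}$ is continuous in $\mu$. For $0<\beta<1$, \eqref{e:shape} bounds $\psi_r$ in the H\"older space $C^\beta$. The homogeneous multiplier $\cI$ has order $2\beta-1$ and maps $C^\beta$ to $C^{1-\beta}$, by the classical theorems on conjugate functions and fractional integrals \cite{Zy}. For $\beta=0$, it maps bounded functions to Lipschitz functions. So for $\beta<1$ the densities are uniformly H\"older continuous, and hence continuous in $\mu$ with values in $C^0$.

It remains to prove \eqref{e:edge} and the positivity of $u_1$ on $(r,1]$. On that interval,
\[
u_1'/A=\sin x+\cS\psi_r+\kappa(-\Delta)^\beta\psi_r,\qquad\sin x+\cS\psi_r\geq\sin x-Cr^{3/2}>0.
\]
The term $(-\Delta)^\beta\psi_r$ vanishes there if $\beta\in\{0,1\}$. Otherwise it equals
\[
-c_\beta\int_0^r\psi_r(y)\big((x-y)^{-1-2\beta}-(x+y)^{-1-2\beta}\big)\rmd y>0.
\]
So $u_1$ is strictly increasing on $(r,1]$. If $\beta<1$, then $u_1(r)=0$ by continuity. If $\beta=1$, then $\cI=-\partial_x$, and $u_1$ jumps at $r$ from $0$ to $A\kappa\psi_r'(r-)=ArW(r)/3>0$. In both cases $u_1>0$ on $(r,1]$.

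Since $AW(r)=r(1+\rmO(r))$, the value of the jump proves \eqref{e:edge} for $\beta=1$. For $\beta=0$ we have $u_1'(r+)=AW(r)$. For $0<\beta<1$, \eqref{e:shape} and dominated convergence give
\[
\lim_{t\downarrow0}t^\beta u_1'(r+t)=\frac{A(2r)^\beta W(r)}{\Gamma(2+2\beta)}\,c_\beta\int_0^\infty\frac{z^\beta\rmd z}{(1+z)^{1+2\beta}}=\frac{A(2r)^\beta W(r)}{\Gamma(2+2\beta)}\,\frac{\Gamma(1+\beta)}{\Gamma(1-\beta)}.
\]
Integration in $t$ gives \eqref{e:edge}. The shift of $u$ by $\pi$ is the equilibrium $u^\mu$. \qed

\section{Vacuum bubbles --- a priori estimates for systems}\label{s:ap}

We now show that an equilibrium that is weakly close to $\cB$ is uniformly close to it, so that only the first species can form a vacuum. The starting point is an orthogonality relation. We write $\delta_hf=f(\cdot+h)-f$.

\begin{lemma}\label{l:orth}
If $f\in H^{1-\beta}$ and $\chi\in H^\beta$ satisfy $f\chi=0$ almost everywhere, then
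\[
\Big|\int f(x+h)\chi(x)\rmd x\Big|\leq\|\delta_hf\|_2\|\delta_h\chi\|_2\qquad\text{and}\qquad\langle f',\chi\rangle=0.
\]
\end{lemma}

\begin{proof}
At almost every $x$ with $f(x+h)\chi(x)\neq0$ we have $f(x)=\chi(x+h)=0$. This gives the inequality. For $g\in H^s$, dominated convergence in the Fourier series gives $\|\delta_hg\|_2=\rmo(|h|^s)$ if $0\leq s<1$, and $\rmO(|h|)$ if $s=1$. The right-hand side is therefore $\rmo(|h|)$. Finally, $h^{-1}\int f(\cdot+h)\chi=h^{-1}\int\chi\,\delta_hf\to\langle f',\chi\rangle$.
\end{proof}

Applied to $u_p$ and $w_p$ and summed over $p$, the lemma shows that every equilibrium satisfies
\begin{equation}\label{e:Q0}
\sum_{\ell\neq0}q_\ell=0,\qquad q_\ell:=\ell^2\operatorname{Re}\big(\hat u(\ell)^*M_\mu(\ell)\hat u(\ell)\big).
\end{equation}

\begin{proposition}\label{p:ap}
Let $u^n$ be equilibria at $\mu_n\to0$ that converge weakly to $u^*\in\cB$. Then $u^n\to u^*$ in $L^\infty$. For large $n$, $u^n$ has bounded variation and $w^n_p=0$ for all $p\geq2$.
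\end{proposition}

\begin{proof}
We omit the index $n$. Set $Z_p=\{u_p=0\}$ and $Z_\rmh=\bigcup_{p\geq2}Z_p$, so that $w_p\in H_{Z_p}$.

\emph{Step 1: Convergence in $H^{1-\beta}$.}
By Hypothesis \ref{h:reg}, there is a fixed $N\geq1$ with $q_\ell\geq c|\ell|^{2-2\beta}|\hat u(\ell)|^2$ for $|\ell|>N$. For $0<|\ell|\leq N$ we have $q_\ell\to0$, because $M_0(\ell)$ annihilates the corresponding coefficient of $u^*$. By \eqref{e:Q0}, $u\to u^*$ in $H^{1-\beta}$. Consequently $w\to0$ in $H^\beta$, and $b\to u^*$ in $C^1$ in \eqref{e:b}. The components of $u^*$ are positive almost everywhere, so $\eps:=|Z_1|+|Z_\rmh|\to0$.

We claim that $|Z_\rmh|=0$ for large $n$. For $\beta<\frac12$, this follows from $H^{1-\beta}\subset C^0$ and $|e_{0,p}|<1$. The next two steps treat the other cases, and are not needed when $P=1$.

\emph{Step 2: The claim for $\beta=\frac12$.}
We gain a little regularity by hole filling in frequency. Let $a_\ell=|\ell||\hat u(\ell)|^2$ and $F(h)=\int u(x+h)\cdot w(x)\rmd x$. Parseval's identity, Lemma \ref{l:orth}, and $|\hat w|\leq C|\hat u|$ give, for $h>0$,
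\[
F(h)-F(-h)=4\pi h\sum_{\ell\neq0}\frac{\sin\ell h}{\ell h}q_\ell,\qquad|F(\pm h)|\leq Ch\sum_{\ell\neq0}\min\big(|\ell h|,|\ell h|^{-1}\big)a_\ell.
\]
With \eqref{e:Q0}, this bounds $\sum(1-\frac{\sin\ell h}{\ell h})q_\ell$. The terms with $|\ell|\leq N$ in this sum are $\rmO(h^2)$ and the others are nonnegative. Hence, with a fixed constant $C_*$,
\[
\sum_{|\ell|\geq2/h}a_\ell\leq C_*h^2+C_*\sum_{\ell\neq0}\min\big(|\ell h|,|\ell h|^{-1}\big)a_\ell,\qquad0<h\leq1/N.
\]
Choose $T>2$ and $\alpha\in(0,\frac12]$ with $\int_2^Tt^{-1-\alpha}\rmd t\geq3C_*+1$. For $m\geq1$ let $\omega(h)=\min(h^{-\alpha},m)$, and note that $\omega(th)/\omega(h)$ lies between $1$ and $t^{-\alpha}$. Integrating against $\omega(h)h^{-1}\rmd h$ over $(0,1/N)$, we find
\[
(3C_*+1)\sum_{|\ell|\geq TN}\omega(1/|\ell|)a_\ell\leq C+3C_*\sum_{\ell\neq0}\omega(1/|\ell|)a_\ell.
\]
The sums are finite because $\omega\leq m$, and the terms with $|\ell|<TN$ are bounded independently of $m$ and $n$. We absorb the remaining terms and let $m\to\infty$. This bounds $u$ in $H^{(1+\alpha)/2}$. So $u\to u^*$ uniformly, and the claim follows.

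\emph{Step 3: The claim for $\beta>\frac12$.}
We first split off the effect of the vacuum of the first species. By \eqref{e:FK}, there is $\psi\in H_{Z_1}$ with $\kappa\langle\Lambda^{2\beta}\psi,\chi\rangle=-\int b_1'\chi$ for all $\chi\in H_{Z_1}$. By Lemma \ref{l:kato}, the total variation of $\Lambda^{2\beta}\psi$ and $\|\cI\psi\|_\infty$ are $\rmO(\eps)$. Let $v=w-\psi\be$, so that $v_p\in H_{Z_p}$. Lemma \ref{l:orth}, \eqref{e:b}, and the definition of $\psi$ give
\[
0=\sum_p\langle u_p',v_p\rangle=\langle K\Lambda^{2\beta}v,v\rangle+\sum_{p\geq2}\langle b_p'+K_{p1}\Lambda^{2\beta}\psi,v_p\rangle.
\]
The symmetric part of $K$ is positive definite. Therefore $|v|_\beta^2\leq C\eps\max_{p\geq2}\|v_p\|_\infty$, and \eqref{e:FK} yields $|v|_\beta\leq C\eps|Z_\rmh|^{\beta-1/2}$.

On $Z_p$, $p\geq2$, we have $0=b_p+K_{p1}\cI\psi+(K\cI v)_p$ with $b_p\geq c$. Hence $|\cI v|\geq c$ on $Z_\rmh$. The embedding $H^{1-\beta}\subset L^q$, $1/q=\beta-\frac12$, now gives
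\[
|Z_\rmh|^{\beta-\frac12}\leq C\|\cI v\|_q\leq C|v|_\beta\leq C\eps|Z_\rmh|^{\beta-\frac12}.
\]
Since $\eps\to0$, the claim follows.

\emph{Step 4: Conclusion.}
We now know that $w=w_1\be$. By Lemma \ref{l:orth} and \eqref{e:b}, $\kappa\langle\Lambda^{2\beta}w_1,\chi\rangle=-\int b_1'\chi$ for all $\chi\in H_{Z_1}$. Lemma \ref{l:kato} shows that $u-b$ has bounded variation and that $\|u-b\|_\infty\leq C\eps$.
\end{proof}

\section{Vacuum bubbles --- uniqueness}\label{s:un}

Suppose that Theorem \ref{t:1}(iii) fails. Then there are equilibria at $\mu_n\to0$, none of them in the list \eqref{e:list}, that converge in $L^1$ to some $u^*\in\cB$. We again omit the index $n$. By Proposition \ref{p:ap}, the convergence is uniform and $w=\psi\be$, so that \eqref{e:u}--\eqref{e:A} hold. By \S\ref{s:red}, $\psi\neq0$.

Thus $u_1$ vanishes on a set of positive measure. After a translation, $u^*=1_P-e_0\cos x$, and the support of $\psi$ shrinks to the origin. After a further translation of size $\rmo(1)$,
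\[
\psi\in X_r,\qquad\pm r\in\operatorname{supp}\psi,\qquad r\to0,\qquad A\to1,\qquad B\to0.
\]
Lemma \ref{l:orth} gives $\langle u_1',\psi\rangle=0$. Since $\int\psi=0$, \eqref{e:A} then implies $\langle\cA\psi,\psi\rangle\leq Cr\|\psi\|_1$, and so
\begin{equation}\label{e:small}
|\psi|_\beta\leq Cr^{3/2+\beta}.
\end{equation}
The main point is to show that $u_1=0$ almost everywhere in $(-r,r)$.

\subsection{There is only one gap: \texorpdfstring{$\beta<1$}{beta<1}}

The function $u_1$ has bounded variation, and we first check that it has no jumps. For $\beta\leq\frac12$, a jump would give $\|\delta_hu_1\|_2^2\geq c|h|$, which is impossible in $H^{1/2}$. For $\frac12<\beta<1$, a jump at $x_1$ is an atom of the measure $\Lambda^{2\beta}\psi$. The continuous function $\psi$ is the convolution of this measure with $\frac1{2\pi}\sum_{\ell\neq0}|\ell|^{-2\beta}\rme^{\rmi\ell x}$. This kernel is smooth away from $0$, and near $0$ it equals $-c|x|^{2\beta-1}$ plus a smooth function. By dominated convergence, $(\psi(x_1+t)-\psi(x_1))/|t|^{2\beta-1}$ has a nonzero limit as $t\to0$. But on one side of the jump $u_1$ is positive, so $\psi$ vanishes there. This is a contradiction.

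Hence $u_1$ is continuous, and $u_1(\pm r)=0$ because $\pm r\in\operatorname{supp}\psi$. Suppose that $u_1$ is positive somewhere in $(-r,r)$. Convolve \eqref{e:A} with an even mollifier supported in $(-\eps,\eps)$, where $\eps<r$. Then $\psi^\eps\in X_{r+\eps}$, and \eqref{e:S} gives
\[
\kappa(-\Delta)^\beta\psi^\eps=(u_1^\eps)'-g,\qquad g=A^\eps\sin x-B^\eps\cos x+\cS\psi^\eps,
\]
with $(A^\eps,B^\eps)=(A,B)(1+\rmO(\eps^2))$. Let $\nu_x$ be the measures of Lemma \ref{l:avg} for the interval $[-r-\eps,r+\eps]$. By part (b) of that lemma and \eqref{e:small}, we have $\int g'\rmd\nu_x\geq\frac12$ for large $n$, uniformly in $x$ and $\eps$.

Fix such an $n$, and let $x$ be a maximum point of $u_1^\eps$ on this interval. For small $\eps$, uniform continuity shows that $u_1>0$ on $(x-2\eps,x+2\eps)$. So $x$ is an interior point and $\psi^\eps$ vanishes near $x$. Lemma \ref{l:avg}(a),(c), applied to $\kappa\psi^\eps$, now gives the contradiction
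\[
0=W'(x)=\int(u_1^\eps)''\rmd\nu_x-\int g'\rmd\nu_x\leq-\frac12.
\]

\subsection{There is only one gap: \texorpdfstring{$\beta=1$}{beta=1}}

Here $\psi\in H^1$ is continuous and $u_1=b_1-\kappa\psi'$. By \eqref{e:IR} and \eqref{e:small}, $b_1'(x)=b_1'(0)+x+\rmo(r)$ on $[-r,r]$. On each component $J$ of $\{\psi\neq0\}$ we have $\kappa\psi'=b_1$, and hence $\int_Jb_1=0$. If $\psi>0$ on $J$, then $b_1$ passes from positive to negative values in $J$. If $\psi<0$ on $J$, it passes from negative to positive values. Both cases occur since $\int\psi=0$, so $b_1$ and $b_1'$ both have zeros in $[-r,r]$. Along a subsequence,
\[
r^{-2}b_1(ry)\to\tfrac12(y-\xi)^2-d\quad\text{in }C^1([-1,1]),\qquad|\xi|\leq1,\quad d\geq0.
\]

If $d=0$, the average of $(y-\xi)^2$ over $J/r$ tends to zero, uniformly in $J$. All rescaled components then shrink to $\xi$, which contradicts $\pm r\in\operatorname{supp}\psi$. So $d>0$, and $J_-=\{|x|<r:b_1(x)<0\}$ is an interval for large $n$. On $J_-$ the function $\psi$ is strictly decreasing, because $\kappa\psi'=b_1-u_1<0$. Every component $J$ meets $J_-$. There are therefore exactly two components, and they share an endpoint. Thus $\psi\neq0$, and hence $u_1=0$, almost everywhere in $(-r,r)$.

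\subsection{Symmetry and the end of the proof}

We now know that $\cA\psi=-A\sin x+B\cos x$ in $(-r,r)$. The even part $\psi_\rme\in X_r$ of $\psi$ solves $\cA\psi_\rme=B\cos x$ there. Testing with $\psi_\rme$, and using $\int\psi_\rme=0$ and \eqref{e:FK}, we get $|\psi_\rme|_\beta\leq C|B|r^{5/2+\beta}$. Testing with $\chi(x/r)$, for a fixed nonnegative bump $\chi$ supported in $(-1,1)$, we get
\[
|B|r\leq Cr^{1/2-\beta}|\psi_\rme|_\beta\leq C|B|r^3.
\]
So $B=0$ and $\psi=A\psi_r$. Now \eqref{e:mode} becomes \eqref{e:bif}, which forces $\mu>0$ and $r=r(\mu)$. The condition $u_1=0$ on $(-r,r)$ determines $A$ as in \S\ref{s:ex}. Hence $u$ is a translate of $u^\mu$, contrary to our assumption. This proves Theorem \ref{t:1}. \qed

\section{The gradient flow --- ground states and switching}\label{s:dyn}

We now add Hypothesis \ref{h:pos}. For small $|\mu|$, it gives
\begin{equation}\label{e:coer}
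M_\mu(\ell)\geq c|\ell|^{-2\beta}\ \ (|\ell|\geq2),\qquad M_\mu(1)\geq-C|\mu|,\qquad M_\mu(1)\geq c|\mu|\ \text{ if }\mu\leq0.
\end{equation}
The last bound holds because $M_{\rmh\rmh}$ is positive definite and $\lambda(\mu)\geq c|\mu|$ for $\mu\leq0$. In particular, $\cE$ is bounded below and lower semicontinuous on $\cM$, and $\cQ(u)\geq c\|u\|_{H^{1-\beta}}^2-C$. The modes $|\ell|\geq2$ contribute the square of a Hilbert norm to $\cE$. Therefore
\begin{equation}\label{e:strong}
u^n\rightharpoonup u\text{ in }\cM\ \text{ and }\ \limsup\cE(u^n)\leq\cE(u)<\infty\quad\Longrightarrow\quad u^n\to u\text{ in }H^{-\beta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:2}(i)]
Any sequence of equilibria at $\mu_n\to0$ has a subsequence with a weak limit $u^*\in\cM$. By \eqref{e:Q0} and \eqref{e:coer}, each $q_\ell$ is $\rmO(\mu_n)$. The $\ell$-th coefficient of $u^*$ thus lies in the kernel of $M_0(\ell)$ for every $\ell\neq0$, and so $u^*\in\cB$. By Proposition \ref{p:ap} the convergence is uniform, and Theorem \ref{t:1}(iii) applies.
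\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(ii)]
Minimizers exist by compactness. Let $u$ be one. As in the flow interchange method of \cite{MMS}, we compare $u$ with its image under the heat flow. This gives
\[
\sum_{\ell\neq0}\frac{1-\rme^{-2t\ell^2}}{t}\,\hat u(\ell)^*M_\mu(\ell)\hat u(\ell)\leq0,\qquad t>0.
\]
By Fatou's lemma $\cQ(u)\leq0$, so $u\in H^{1-\beta}$ and $V_\mu*u\in H^1$. Minimality gives $\int(V_\mu*u)\cdot(v-u)\geq0$ for all $v\in\cM\cap L^2$. Hence $(V_\mu*u)_p$ equals its minimum almost everywhere on $\{u_p>0\}$, and its derivative vanishes almost everywhere on that set. So $u$ is an equilibrium. It is not $1_P$, because $\cE(1_P+\frac12e_\mu\cos)=\pi\lambda(\mu)/8<0$. The claim follows from (i) and translation invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(iii)]
\emph{Existence.} Let $J_\eps$ be the Poisson mollifier, with multiplier $j(\ell)=\rme^{-\eps|\ell|}$. We solve \eqref{e:pde} with the smooth potential $J_\eps^2V_\mu$ and the smooth positive initial value $J_\eps u^0$. The method of characteristics gives a global, smooth, positive solution $u^\eps$, since all spatial derivatives of its velocity $-w^\eps$ are bounded in terms of the mass. With $U^\eps=J_\eps u^\eps$,
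\[
\frac{\mathrm d}{\mathrm dt}\cE(U^\eps)=-\sum_p\int u_p^\eps(w_p^\eps)^2,\qquad\frac{\mathrm d}{\mathrm dt}\cH(u^\eps)=-\cQ(U^\eps).
\]
The first identity bounds the fluxes $u_p^\eps w_p^\eps$ in $L^2((0,\infty),L^1)$. Each Fourier coefficient of $u^\eps$ is therefore equicontinuous in time. Along a subsequence, all coefficients converge locally uniformly to those of a continuous curve $u$ in $\cM$. Since $\cH\geq0$ and $\cH(J_\eps u^0)\leq\cH(u^0)$, the second identity bounds $U^\eps$ in $L^2((0,T),H^{1-\beta})$ for every $T$. Hence $U^\eps\to u$ in $L^2((0,T),H^{1/2-\beta})$. Along a further subsequence, $\cE(U^\eps(s))\to\cE(u(s))$ for almost every $s$. This also holds at $s=0$.

The $k$-th Fourier coefficient of $u_p^\eps w_p^\eps$ is
\[
\sum_{\ell\neq0}\frac{j(\ell)}{j(k-\ell)}\,\hat U^\eps_p(k-\ell)\,\big(\rmi\ell M_\mu(\ell)\hat U^\eps(\ell)\big)_p.
\]
For fixed $k$, the quotient tends to $1$ uniformly in $\ell$, and $|\ell M_\mu(\ell)|\leq C|\ell|^{1-2\beta}$. This coefficient therefore converges in $L^1(0,T)$ to that of $u_pw_p$, and $u$ solves \eqref{e:pde}. The inequalities \eqref{e:diss} follow by lower semicontinuity. For $\cD$, we use here that $\iint u_pw_p^2$ is the supremum of $\iint(2u_pw_p\zeta-u_p\zeta^2)$ over smooth $\zeta$.

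\emph{Limit points.} Now let $u$ be any dissipative solution. Then $\int_0^\infty\cD<\infty$ and $|\partial_t\hat u(\ell)|\leq C|\ell|\cD^{1/2}$. Call a sequence $s_n\to\infty$ \emph{good} if each $s_n$ is an admissible starting time in \eqref{e:diss}, $u(s_n)$ is bounded in $H^{1-\beta}$, and $\cD(u(s_n))\to0$. Along a subsequence of a good sequence, $u(s_n)$ converges weakly in $H^{1-\beta}$ and $w(s_n)$ converges weakly in $H^\beta$. At least one of them converges strongly in $L^2$, and $\|u_pw_p\|_1\leq C\cD^{1/2}\to0$. The limit is therefore an equilibrium. The convergence is strong in $H^{-\beta}$, so the energies converge as well.

\emph{Case 1: $\cE(u(s))\geq0$ for almost all $s$.} This always holds for $\mu\leq0$. Let $\cE_\perp$ and $\cQ_\perp$ be the contributions of the modes $|\ell|\geq2$. Since $\cQ_\perp\geq8\cE_\perp\geq0$,
\[
\cQ=2\cE-2\cE_\perp+\cQ_\perp\geq2\cE+\tfrac34\cQ_\perp.
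\]
By \eqref{e:diss}, we obtain $\int_0^\infty\cQ_\perp<\infty$ and $\cE(u(t))\leq\cH(u^0)/(2t)$. For $\mu<0$, the stated rate follows from \eqref{e:coer}. In general, given $t_n\to\infty$, we can choose a good sequence $s_n\in[t_n-1,t_n]$ with $\cE(u(s_n))\geq0$. A subsequence of $u(s_n)$ converges to an equilibrium of zero energy. The bound on $\partial_t\hat u$ shows that $u(t_n)$ has the same weak limit, and the convergence is strong by \eqref{e:strong}. By (i) and (ii), the limit is $1_P$ if $\mu\neq0$, and it lies in $\cB$ if $\mu=0$.

\emph{Case 2: $\cE(u(s))<0$ for some admissible $s$.} Then $\mu>0$. This case includes $\cE(u^0)<0$. By \eqref{e:diss}, $\int_0^t\|u\|_{H^{1-\beta}}^2\leq C(\cH(u^0)+t)$, so Chebyshev's inequality provides a good sequence. Its limit has negative energy. It is therefore a translate of $u^\mu$, and \eqref{e:diss} gives $\cE(u(t))\to\min\cE$. Every weak limit point of $u(t)$ is then a minimizer, and we conclude with (ii) and \eqref{e:strong}.
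\end{proof}

\section{Discussion}

To leading order, the width of the vacuum depends on the potential through only three numbers: the order $\beta$ of the repulsion, the coefficient $\kappa_0$, and the speed of crossing $\sigma$. Smoother repulsion lowers the exponent and so makes the switch more abrupt. Several questions are not settled here.

\paragraph{Finer dynamics.} Theorem \ref{t:2} gives convergence to the circle of translates of $u^\mu$. We have not shown that a solution selects a single translate, that dissipative solutions are unique, or that the slow manifold proposed in \cite{SS} exists. We do not expect the algebraic rate for $\mu<0$ to be optimal.

\paragraph{Simultaneous vacua.} As in \cite{SS}, the condition $|e_{0,p}|<1$ excludes systems in which several species form a vacuum at once, such as two interchangeable species. Identity \eqref{e:Q0} still holds for them, but the problem in the gap becomes a coupled system.

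\paragraph{Smoother potentials.} The restriction $\beta\leq1$ enters in Lemma \ref{l:kato} and in the convexity behind Lemma \ref{l:avg}(c). For $\beta>1$ the potential is $C^1$, and every array of equal, equally spaced point masses is stationary for all $\mu$. A global description would have to include these states.

\paragraph{Higher dimensions.} The scaling argument of the introduction suggests a radius of order $\mu^{1/(d+2+2\beta)}$ for a bubble that opens at a nondegenerate minimum in dimension $d$, and \cite{Ki} suggests an ellipsoidal shape. For $d=2$ and $\beta=0$, this agrees with the exponent $1/4$ in \cite{Cl}. The general case remains a conjecture, since our proof that the vacuum is connected is one-dimensional.

\end{document}
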